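\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\def\cro{\mathop{\rm cr}\nolimits}
\def\ocr{\mathop{\rm ocr}\nolimits}
\def\iocr{\mathop{\rm iocr}\nolimits}
\def\ind{\mathop{\rm ind}\nolimits}
\newcommand{\ZN}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Adjacent Crossings Are Not Trivial on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph that can be drawn on the torus with just one pair of independent edges crossing oddly can have arbitrarily large toroidal crossing number. This refutes a conjecture of Fulek, Pelsmajer and Schaefer. On every closed surface except the sphere, the crossing number changes if crossings of adjacent edges are not counted, and for multigraphs the gap can be quadratic. On the positive side, a bipartite graph that can be drawn on a surface with adjacent crossings only can be embedded on that surface, and adjacent crossings never help in monotone drawings.
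\end{abstract}

\section{Introduction}

A crossing in a drawing of a graph is \emph{adjacent} if its two edges have a common endpoint, and \emph{independent} otherwise. For a graph $G$ and a surface $\Sigma$ we consider three minima, each taken over all drawings of $G$ on $\Sigma$. The \emph{crossing number} $\cro_\Sigma(G)$ counts all crossings. The \emph{independent crossing number} $\cro^-_\Sigma(G)$ counts the independent crossings. The \emph{independent odd crossing number} $\iocr_\Sigma(G)$ counts the pairs of non-adjacent edges that cross an odd number of times. Thus
\[ \iocr_\Sigma(G)\ \le\ \cro^-_\Sigma(G)\ \le\ \cro_\Sigma(G). \]

Tutte based his theory of crossing numbers on the view that ``crossings of adjacent edges are trivial, and easily got rid of''~\cite{T70}. In the plane there is good evidence for this. By the Hanani-Tutte theorem~\cite{C34,T70} the three numbers vanish together. The theorem is also robust: few odd pairs imply few crossings, since $\cro(G)\le\binom{2\iocr(G)}{2}$~\cite{PSS10}.

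Fulek, Pelsmajer and Schaefer~\cite{FPS} proved the Hanani-Tutte theorem for the torus. They conjectured that the inequality $\cro_\Sigma(G)\le\binom{2\iocr_\Sigma(G)}{2}$ carries over to the torus and the projective plane, and pointed out that no bound of any kind was known there. We show that on the torus no bound exists.

\begin{theorem}\label{thm:one}
Let $\Sigma$ be an orientable surface of positive genus. For every $N$ there is a graph $G$ with $\iocr_\Sigma(G)\le 1$ and $\cro_\Sigma(G)\ge N$.
\end{theorem}

So the Hanani-Tutte theorem holds on the torus, but it does not tolerate a single odd pair.

One might blame this on counting modulo $2$. The literal form of Tutte's view is the equation $\cro^-=\cro$, which involves no parity. It is one of the problems on counting rules raised by Pach and T\'oth~\cite{PT00b}, and to our knowledge it had not been decided for any surface. We disprove it for all surfaces but one.

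\begin{theorem}\label{thm:minus}
Let $\Sigma$ be any surface other than the sphere, orientable or not, and let $k\ge 3$.
\begin{itemize}
\item[$(i)$] There is a graph $G$ with $\cro^-_\Sigma(G)\le 6$ and $\cro_\Sigma(G)\ge 7$.
\item[$(ii)$] There is a loopless multigraph $G$ with $\cro^-_\Sigma(G)\le 2k$ and $\cro_\Sigma(G)\ge k^2$.
\item[$(iii)$] There is a graph $G$ with $\iocr_\Sigma(G)\le 2k$ and $\cro_\Sigma(G)\ge k^2$.
\end{itemize}
\end{theorem}

By $(iii)$, if the conjectured inequality is true for the projective plane, then it is tight there up to a constant factor.

Our examples need some independent crossings. A second conjecture in~\cite{FPS} says that this is unavoidable: $\cro^-_\Sigma(G)=0$ should imply that $G$ embeds on $\Sigma$. We confirm this for bipartite graphs, on all surfaces.

\begin{theorem}\label{thm:bip}
If a bipartite graph has a drawing without independent crossings on a surface, then it can be embedded on that surface.
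\end{theorem}

Finally, in the plane we prove that Tutte's view is correct for \emph{monotone} drawings, in which every vertical line meets every edge at most once.

\begin{theorem}\label{thm:mon}
If a graph has a monotone drawing with $k$ independent crossings, then it has a monotone drawing with at most $k$ crossings altogether.
\end{theorem}

We do not decide whether $\cro^-=\cro$ for unrestricted drawings in the plane. The first conjecture remains open for the projective plane, and the second one for non-bipartite graphs.

Theorems~\ref{thm:one} and~\ref{thm:minus} are proved in Sections~\ref{sec:one} and~\ref{sec:minus}. Both constructions use a rigid subgraph that is too expensive to cross, together with a few cheap edges. Theorem~\ref{thm:bip} is proved in Section~\ref{sec:bip}; we use matroid partition to find the graph as a minor of its own drawing. In Section~\ref{sec:mon} we prove Theorem~\ref{thm:mon} by showing that clearing a random edge of its adjacent crossings costs nothing on average.

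\subsection{Known Results}

Besides the plane and the torus, the Hanani-Tutte theorem holds on the projective plane~\cite{PSS09,CKP17}. Fulek and Kyn\v{c}l~\cite{FK19} showed that it fails on orientable surfaces of genus at least $4$. Their example has independent edges crossing each other, so it does not separate $\cro^-_\Sigma$ from $\cro_\Sigma$.

The \emph{odd crossing number} $\ocr_\Sigma(G)$ counts all pairs of edges that cross oddly, including the adjacent ones. It controls the crossing number on every surface: $\cro_\Sigma(G)\le 2\ocr_\Sigma(G)^2$, by Pach and T\'oth~\cite{PT00a} for the plane and by Pelsmajer, Schaefer and \v{S}tefankovi\v{c}~\cite{PSS09b} in general. In the plane, $\ocr$ and $\cro$ are known to differ~\cite{PSS08}.

The result closest to ours is due to Fulek, Pelsmajer, Schaefer and \v{S}tefankovi\v{c}~\cite{FPSS12}. They showed that $\iocr$ and $\ocr$ differ in the plane, starting from a separation for monotone drawings. Theorem~\ref{thm:mon} shows that this route is closed for $\cro^-$ and $\cro$. Recently Schaefer and \v{S}tefankovi\v{c}~\cite{SS26} determined $\iocr$ for complete and complete bipartite graphs in the plane. The survey~\cite{S13} covers the many related parameters.

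\section{Terminology and Basic Tools}\label{sec:tools}

Graphs are simple unless we call them multigraphs. Surfaces are connected, compact, and have no boundary. The \emph{Euler genus} of $\Sigma$ is $2-\chi(\Sigma)$. In a drawing, edges are simple arcs whose interiors avoid the vertices. Two edges meet in finitely many points, each of which is a common endpoint or a proper crossing, and no three edges cross in one point. In a drawing that attains $\cro_\Sigma(G)$, adjacent edges do not cross, since we could otherwise exchange their initial arcs.

Two closed curves in general position on a surface have an intersection number modulo $2$, written $\alpha\cdot\beta$. It defines a non-degenerate bilinear form on the first homology over $\ZN_2$, which has dimension $2$ for the torus. A simple closed curve on the torus either has homology class zero and bounds a disk, or its complement is an open annulus. The orientable genus of a graph is the sum of the genera of its components~\cite{BHKY62}. We refer to~\cite{MT01} for background.

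\paragraph{Heavy edges.}
To make an edge $uv$ \emph{$N$-heavy} we replace it by $2N$ internally disjoint $uv$-paths of length two. This is the usual way to simulate edge weights. In a drawing with fewer than $N$ crossings, one of these paths is free of crossings. We keep that path, discard the others, and treat $uv$ as a crossing-free edge.

\paragraph{Adding a closed curve.}
Let $e$ be an edge, and $\alpha$ a closed curve that avoids the vertices. To \emph{add $\alpha$ to $e$} we cut a short arc out of each, and join the ends by two closely parallel strands. We then smooth each self-crossing of $e$ in the way that leaves a single arc. The strands cross every other edge evenly. Hence the parity of the number of crossings between $e$ and another edge $f$ changes exactly if $\alpha$ crosses $f$ oddly. If $\alpha$ is a small circle around a vertex $v$, this is the familiar \emph{edge-vertex move}, which changes the parity of $e$ with the edges at $v$ only.

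\section{One Odd Pair on the Torus}\label{sec:one}

Let $\Gamma$ be the grid with $3$ rows and $11$ columns, and let $x_1,\dots,x_{11}$ be its first row. A \emph{square} is a $4$-cycle of $\Gamma$. Let $F$ consist of $\Gamma$, a new vertex $c$, and the four edges
\[ g_1=cx_2,\qquad g_2=cx_5,\qquad g_3=cx_8,\qquad g_4=cx_{11}. \]
Let $H$ be $F$ together with the two edges
\[ e_1=x_1x_4,\qquad e_2=x_7x_{10}. \]
Placing $c$ above the first row gives a plane drawing of $H$ with two crossings: $e_1$ crosses $g_1$, and $e_2$ crosses $g_3$. We will see that a single handle removes both crossings modulo $2$, but cannot actually remove them. As in~\cite{FK19}, the grid is there to force a disk.

\begin{lemma}\label{lem:notorus}
There is no drawing of $H$ on the torus in which all edges of $F$ are free of crossings.
\end{lemma}

The lemma allows $e_1$ and $e_2$ to cross each other any number of times.

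\begin{proof}
Suppose there is such a drawing. We first show that every square bounds a face of $F$.

The first five columns of $\Gamma$, with $e_1$, $g_1$ and $g_2$, form a non-planar graph. Indeed, contract the second row of these columns to a vertex $z$. Then each of $x_1,x_3,x_5$ is joined to each of $x_2,x_4,z$ by an edge, except that $x_5$ and $x_2$ are joined through $c$. In the same way the last five columns, with $e_2$, $g_3$ and $g_4$, form a non-planar graph. Each of these two subgraphs is embedded.

A square $Q$ is disjoint from one of the two subgraphs. So the complement of $Q$ is not an annulus, and $Q$ bounds a disk that does not contain that subgraph. Since $F-V(Q)$ is connected and $Q$ has no chord, the interior of the disk is a face of $F$.

These faces and $\Gamma$ together form a closed disk $\Delta$, bounded by the outer cycle of the grid. The vertex $c$ lies outside $\Delta$. So do $e_1$ and $e_2$, apart from their endpoints, because no square contains both ends of either edge. Contract $\Delta$ to a point $o$. Then $e_1$ and $e_2$ become loops, and the rotation at $o$ is
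\[ e_1,\ g_1,\ e_1,\ g_2,\ e_2,\ g_3,\ e_2,\ g_4 .\]
Consider the simple closed curves $\lambda_1=g_1\cup g_2$, $\lambda_2=g_3\cup g_4$, and $\mu=g_2\cup g_4$. They meet $e_1$ and $e_2$ only in $o$, so the rotation tells us that
\[ e_1\cdot\lambda_1=e_2\cdot\lambda_2=1,\qquad e_1\cdot\lambda_2=e_2\cdot\lambda_1=0,\qquad e_1\cdot\mu=e_2\cdot\mu=0 .\]
By the first two groups of equations, $e_1$ and $e_2$ are linearly independent in homology, so they form a basis. By the third, $\mu$ has class zero. Hence $\mu$ separates the torus, and one of its two sides is a disk. The edges $g_1$ and $g_3$ leave $o$ on different sides of $\mu$, and do not cross $\mu$. So the closure of the disk contains $\lambda_i$ for $i=1$ or $i=2$. This contradicts $e_i\cdot\lambda_i=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\Sigma$ have genus $g\ge1$. Take the disjoint union of $H$ and $g-1$ copies of $K_5$, and make all edges except $e_1$ and $e_2$ $N$-heavy. Call the resulting graph $G$.

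Suppose $G$ has a drawing on $\Sigma$ with fewer than $N$ crossings. It contains a drawing of $H$ and the copies of $K_5$ in which only $e_1$ and $e_2$ cross. Turn their crossings into vertices. By additivity of the genus, the component that comes from $H$ embeds on the torus. This gives a drawing of $H$ that contradicts Lemma~\ref{lem:notorus}. So $\cro_\Sigma(G)\ge N$.

To bound $\iocr_\Sigma(G)$, use one handle to embed each heavy $K_5$. On the remaining torus, start with the plane drawing of $H$ described above, inside a disk. Replace each heavy edge by its parallel paths, and place their middle vertices next to the grid. Let $E_1$ and $E_3$ be the sets of edges at $c$ that come from $g_1$ and $g_3$. At this point $e_1$ crosses each edge of $E_1$ once, $e_2$ crosses each edge of $E_3$ once, and there are no other crossings.

Choose simple closed curves $\alpha$ and $\beta$ on this torus that avoid the drawing and cross each other once. Add parallel copies of $\alpha$ to $e_1$ and to all edges of $E_3$. Add parallel copies of $\beta$ to $e_2$ and to all edges of $E_1$. The parity of a pair changes exactly if one edge received $\alpha$ and the other received $\beta$. So $e_1$ now crosses the edges of $E_1$ evenly, and $e_2$ crosses the edges of $E_3$ evenly. Every edge of $E_1$ crosses every edge of $E_3$ oddly, but these edges are adjacent at $c$. The only independent pair that crosses oddly is $\{e_1,e_2\}$.
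\end{proof}

\section{The Independent Crossing Number}\label{sec:minus}

In this section we prove Theorem~\ref{thm:minus}. Fix a surface $\Sigma$ of Euler genus $\gamma\ge1$. Our drawing is built around an edge $bc$ that meets its neighbors in the wrong order. Going from $b$ to $c$, it first crosses edges at $c$, and then edges at $b$.

\subsection{The Construction}

Represent $\Sigma$ by a $2\gamma$-gon with the boundary word
\[ s_1\cdots s_\gamma\ s_1^{-1}\cdots s_\gamma^{-1}\quad\text{if $\Sigma$ is orientable,}\qquad s_1\cdots s_\gamma\ s_\gamma\cdots s_1\quad\text{otherwise.} \]
In both cases all corners are identified to a single point $o$. The corner at the start of the word is the \emph{bottom} corner, and the corner in the middle is the \emph{top} corner. They divide the boundary into a \emph{left} and a \emph{right} half, each containing one copy of every $s_i$.

Subdivide each of the $\gamma$ loops $s_i$ by $2\gamma+3$ vertices, and call the resulting graph $L$. Let $w_1=ov_1$ and $w_2=ov_2$ be the edges of $L$ immediately to the left and to the right of the top corner. For either word these are two different edges of $L$.

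Let $F$ be obtained from $L$ by adding
\begin{itemize}
\item a path $b,d,a,c$ on four new vertices,
\item a new vertex $m$ adjacent to $b$, $d$, $a$, $c$ and $o$, and
\item edges from both $b$ and $c$ to all vertices of $L-o$.
\end{itemize}
For $k\ge3$ and $r\ge1$ we define $G(k,r)$ as follows. Make all edges of $F$ except $w_1$ and $w_2$ $k^2$-heavy. Then add $k$ paths of length two from $b$ to $a$, the \emph{$B$-paths}; $k$ paths of length two from $c$ to $d$, the \emph{$C$-paths}; and $r$ parallel edges $bc$. Note that $G(k,1)$ is a simple graph.

\begin{lemma}\label{lem:upper}
$\cro^-_\Sigma(G(k,r))\le 2k$.
\end{lemma}

\begin{proof}
Embed $F$ using the polygon. Join $b$ to the vertices of $L-o$ on the left half, and $c$ to those on the right half. Join $m$ to the bottom corner, and draw the path $b,d,a,c$ above $m$. The face $\Phi$ at the top corner is a disk with boundary
\[ o,\ v_1,\ b,\ d,\ a,\ c,\ v_2 .\]
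The left copy of $w_2$ lies on another face incident to $b$, and the right copy of $w_1$ lies on a third face, which is incident to $c$. Replace the heavy edges by parallel paths, and draw the edges $bc$ side by side in $\Phi$.

Draw the $B$-paths side by side from $b$ to the left copy of $w_2$. They cross $w_2$, enter $\Phi$ between $v_2$ and $o$, and continue across the edges $bc$ to $a$. Symmetrically, the $C$-paths go from $c$ to the right copy of $w_1$, enter $\Phi$ between $o$ and $v_1$, and continue across the edges $bc$ to $d$. Since $w_1,d,a,w_2$ appear in this order around $\Phi$, the two bundles do not cross.

Put the middle vertex of each of these paths after its last crossing. Then the edges $bc$ are crossed only by edges incident to $b$ or $c$. The only independent crossings are the $k$ crossings on $w_1$ and the $k$ crossings on $w_2$.
\end{proof}

\subsection{The Lower Bound}

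\begin{lemma}\label{lem:lower}
$\cro_\Sigma(G(k,r))\ge\min\{k^2,\,2k+r\}$.
\end{lemma}

Fix a drawing of $G(k,r)$ on $\Sigma$ with the fewest crossings, and assume that it has fewer than $k^2$. We treat the heavy edges as crossing-free. Adjacent edges do not cross, so the $B$-paths and $C$-paths are simple arcs, and $w_1$ does not cross $w_2$. In particular, $F$ is embedded. We need three claims.

\begin{claim}\label{clm:disk}
The complement of $L$ in $\Sigma$ is an open disk.
\end{claim}

\begin{proof}
The graph $F-V(L)$ is connected, so it lies in one face $R$ of $L$. Suppose $L$ has a second face. Its boundary contains an edge of $L$, and therefore all $2\gamma+3$ subdivision vertices of one loop. Join them to a new vertex inside that face. Together with $b$ and $c$ this yields an embedding of $K_{3,2\gamma+3}$ on $\Sigma$. But if $K_{3,n}$ embeds on $\Sigma$, then Euler's formula gives $3n\le 2(n+3)-4+2\gamma$, that is, $n\le2\gamma+2$.

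So $R$ is the only face. Since $\chi(L)=1-\gamma$ and $\chi(\Sigma)=2-\gamma$, we get $\chi(R)=1$, and $R$ is a disk.
\end{proof}

Consequently, an embedded connected subgraph that is disjoint from $L$ is a plane graph. Its faces on $\Sigma$ are its faces in the plane, except that the outer face also contains $L$.

\begin{claim}\label{clm:e}
If some edge $bc$ is free of crossings, then every $B$-path crosses every $C$-path.
\end{claim}

\begin{proof}
That edge completes a crossing-free wheel $W$ with hub $m$ and rim $b,d,a,c$. The wheel is disjoint from $L$, so its faces are bounded by four triangles and by the rim. Because of the edge $mo$, the face containing $L$ is incident to $m$. So the face bounded by the rim is a disk. It is the only face of $W$ incident to both $b$ and $a$, and the only one incident to both $c$ and $d$. Hence it contains all $B$-paths and $C$-paths, and the ends of the two kinds alternate along its boundary.
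\end{proof}

\begin{claim}\label{clm:BC}
If a $B$-path and a $C$-path do not cross each other, then both of them cross $L$.
\end{claim}

\begin{proof}
Let $B$ and $C$ be the two paths. By symmetry, suppose that $B$ does not cross $L$. Then $B$ and the edges $mb$, $md$, $ma$, $bd$, $da$ form an embedded subdivision $K$ of $K_4$ that is disjoint from $L$. The vertex $c$ is joined to $m$ and $a$ by crossing-free edges, and to $b$ by a crossing-free path through a vertex of $L-o$. So $c$ lies in the face of $K$ incident to $m$, $a$ and $b$. That face is not incident to $d$, so $C$ crosses $K$. The only part of $K$ it can cross is $B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Suppose that $i$ of the $B$-paths and $j$ of the $C$-paths cross $L$. By Claim~\ref{clm:BC} there are at least $k^2-ij$ crossings between $B$-paths and $C$-paths. As there are fewer than $k^2$ crossings, some $B$-path does not cross some $C$-path. So $i,j\ge1$, and by Claim~\ref{clm:e} each of the $r$ edges $bc$ has a crossing. These edges do not cross each other. The number of crossings is therefore at least
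\[ k^2-ij+i+j+r\ =\ k^2+1-(i-1)(j-1)+r\ \ge\ 2k+r. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minus}]
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, we can take $G(3,1)$ for $(i)$ and $G(k,k^2)$ for $(ii)$.

For $(iii)$, subdivide every edge $bc$ of $G(k,k^2)$ once. This gives a simple graph with the same crossing number. In the drawing from Lemma~\ref{lem:upper}, place each new vertex $z$ so close to $b$ that $bz$ has no crossings. The first edge of each $B$-path crosses $zc$ once. Apply an edge-vertex move to that edge and $z$. Afterwards it crosses $zc$ evenly, and it crosses $bz$, to which it is adjacent, oddly. Once all these moves are done, only the $2k$ pairs involving $w_1$ and $w_2$ are independent and odd.
\end{proof}

\section{Bipartite Graphs without Independent Crossings}\label{sec:bip}

Take a drawing of $G$ on $\Sigma$ without independent crossings, and turn each crossing into a vertex. This gives a multigraph $H$ embedded on $\Sigma$. Color each vertex of $G$ by itself, and each crossing by the common endpoint of its two edges. An edge $uv$ of $G$ becomes a path in $H$ that uses only the colors $u$ and $v$. Minors of $H$ embed on $\Sigma$, so Theorem~\ref{thm:bip} follows from the next lemma.

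\begin{lemma}\label{lem:minor}
Let $G$ be a bipartite graph, and $H$ a multigraph with $V(G)\subseteq V(H)$. Suppose the vertices of $H$ are colored by $V(G)$ so that every $u\in V(G)$ has color $u$, and for every edge $uv$ of $G$ there is a $uv$-path in $H$ that uses only the colors $u$ and $v$. Then $G$ is a minor of $H$.
\end{lemma}

Such path systems were studied by K\"undgen, Pelsmajer and Ramamurthi~\cite{KPR15} and by Kriesell and Mohr~\cite{KM19}. They looked for a minor rooted at $V(G)$. Such a minor always exists when $G$ is a forest or a cycle, for example, but not for general $G$. Our tool is the matroid partition theorem.

\begin{theorem}[Edmonds and Fulkerson~\cite{EF65}]\label{thm:matroid}
Let $\rho_1,\dots,\rho_n$ be the rank functions of $n$ matroids on a finite set $Y$. If $\sum_i\rho_i(X)\ge|X|$ for all $X\subseteq Y$, then $Y$ is the disjoint union of sets $Y_1,\dots,Y_n$, where $Y_i$ is independent in the $i$-th matroid.
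\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:minor}]
We use induction on $|V(H)|$. Call the vertices in $V(H)-V(G)$ \emph{inner}. If there are none, then $G$ is a subgraph of $H$. For each edge $uv$ of $G$ fix a path $P_{uv}$ as in the statement. We can contract an edge between two vertices of the same color, and we can delete an inner vertex that lies on none of the paths. So we may assume that the colors alternate along each $P_{uv}$, and that every inner vertex lies on one of these paths.

Let $A$ and $B$ be the two sides of $G$. Let $I_A$ and $I_B$ be the sets of inner vertices with colors in $A$ and in $B$. By symmetry $|I_A|\le|I_B|$, so $I_B\neq\emptyset$. For $a\in A$ define a multigraph $M_a$ on the vertices of color $a$. Whenever $y\in I_B$ lies on a path $P_{ab}$, we join the two neighbors of $y$ on that path by an edge of $M_a$ labeled $y$. The color of $y$ determines $b$, so each label occurs at most once in $M_a$.

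For $X\subseteq I_B$, let $\rho_a(X)$ be the largest number of edges in a forest of $M_a$ whose labels lie in $X$. This is the rank function of a matroid on $I_B$. Put $\rho=\sum_{a\in A}\rho_a$. A forest has fewer edges than vertices, so
\[ \rho(I_B)\ \le\ \sum_{a\in A}\bigl(|V(M_a)|-1\bigr)\ =\ |I_A|\ \le\ |I_B|. \]
Let $Y\subseteq I_B$ be a minimal non-empty set with $\rho(Y)\le|Y|$. Then $\rho(Y)=|Y|$. If $|Y|=1$ this holds because every inner vertex lies on a path. Otherwise it follows from $\rho(Y)\ge\rho(Y-y)>|Y|-1$ for $y\in Y$.

So $\rho(X)\ge|X|$ for all $X\subseteq Y$. By Theorem~\ref{thm:matroid}, $Y$ splits into sets $Y_a$, $a\in A$, where $Y_a$ labels a forest in $M_a$. Since $\sum_a|Y_a|=\sum_a\rho_a(Y)$, we have $|Y_a|=\rho_a(Y)$ for every $a$. Hence the two ends of any edge of $M_a$ with label in $Y$ are connected in the forest $Y_a$.

For each $a\in A$ and each $y\in Y_a$, contract the two edges at $y$ on the path $P_{ab}$ through $y$. Every resulting vertex arises from vertices of $Y$ and vertices of a single color $a$, and we give it that color. Vertices of $G$ remain distinct. Now consider any path $P_{ab}$. For each $y\in Y$ on it, the two neighbors of $y$ on the path have been identified, so we can skip $y$. What remains is an $ab$-walk that uses only the colors $a$ and $b$. So the hypothesis holds for a minor of $H$ with fewer vertices, and we are done by induction.
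\end{proof}

\begin{remark}
Theorem~\ref{thm:bip} has no Hanani-Tutte analogue. If all independent pairs cross evenly and we subdivide an edge, then edge-vertex moves at the new vertex restore that property. So the counterexample of~\cite{FK19} can be made bipartite.
\end{remark}

\section{Monotone Drawings}\label{sec:mon}

We now prove Theorem~\ref{thm:mon}. We may assume that the vertices have distinct $x$-coordinates. Their positions stay fixed. We view each edge as a piecewise linear function on an interval, its \emph{range}. Let $\ind(D)$ be the number of independent crossings in a monotone drawing $D$, and let $n_D(v)$ be the number of edges that pass above the vertex $v$.

\subsection{Clearing an Edge}

Let $e$ and $f$ be adjacent edges whose ranges overlap in more than a point. Their common vertex lies at one end of the common range. We say that $f$ \emph{ends above} $e$, and that $e$ \emph{ends below} $f$, if $f$ is higher than $e$ at the other end.

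For an edge $e$ we define a new monotone drawing $D_e$. Every adjacent edge $f$ that ends above $e$ is redrawn along $\max(f,e)$, staying above $e$. Every adjacent edge $f$ that ends below $e$ is redrawn along $\min(f,e)$, staying below $e$. All other edges are unchanged, and so is everything outside the range of $e$.

To do this consistently, measure heights $t$ from $e$, and let $[x_0,x_1]$ be the range of $e$. Put $\delta=\varepsilon(x-x_0)(x_1-x)$ for a small $\varepsilon>0$. On each vertical line with $x_0<x<x_1$, apply the map
\[ u(t)=\begin{cases} t & \text{if } t\ge\delta,\\ \delta^2/(2\delta-t) & \text{if } t\le \delta\end{cases} \]
to the edges that end above $e$, and the map $t\mapsto -u(-t)$ to those that end below. Then return to piecewise linear edges by a close approximation with the same crossings. Since $u$ is strictly increasing and positive, two edges of the same kind keep their number of crossings, and edges of different kinds no longer cross over the range of $e$. Therefore
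\begin{equation}\label{eq:both}
\text{two edges that are both adjacent to $e$ cross no more often in $D_e$ than in $D$.}
\end{equation}

\begin{lemma}\label{lem:avg}
We have $\sum_e\bigl(\ind(D_e)-\ind(D)\bigr)\le0$, and $\sum_e\bigl(n_{D_e}(v)-n_D(v)\bigr)=0$ for every vertex $v$. Both sums run over all edges $e$.
\end{lemma}

\begin{proof}
Write $f^e$ for the curve of $f$ in $D_e$. If $e$ and $f$ are adjacent, then on their common range $f^e$ and $e^f$ follow the upper and the lower envelope of $e$ and $f$, in some order. So together they follow each piece of $e\cup f$ exactly once. In particular, as many of $f^e,e^f$ pass above $v$ as of $e,f$. Summing over all adjacent pairs gives the second statement.

For the first statement, consider an independent pair of edges. If neither of them is adjacent to $e$, then both are unchanged in $D_e$. If both are adjacent to $e$, then~\eqref{eq:both} applies. In the remaining case one edge $f$ is adjacent to $e$, and the other edge $g$ is independent of both $e$ and $f$. Grouping these terms by the unordered pair $\{e,f\}$, we get
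\[ \sum_e\bigl(\ind(D_e)-\ind(D)\bigr)\ \le\ \sum_{\{e,f\}}\ \sum_g\ \bigl(|f^e\cap g|+|e^f\cap g|-|f\cap g|-|e\cap g|\bigr). \]
Here $\{e,f\}$ runs over the adjacent pairs, and $g$ over the edges independent of both. For small $\varepsilon$ every term on the right is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mon}}

Choose a monotone drawing $D$ that first minimizes $\ind(D)$, then maximizes $\sum_v n_D(v)^2$, and then minimizes the total number of crossings. We show that $D$ has no adjacent crossings.

By Lemma~\ref{lem:avg}, every $D_e$ also minimizes $\ind$, and the vector $n_D$ is the average of the vectors $n_{D_e}$. A sum of squares is strictly convex, so the choice of $D$ gives $n_{D_e}=n_D$ for all $e$. In passing from $D$ to $D_e$, edges move across a vertex below $e$ only upwards, and across a vertex above $e$ only downwards. These changes cannot cancel, so no edge moves across any vertex.

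A \emph{lens} is the region bounded by two edges between two consecutive common points. It is \emph{empty} if its interior contains no vertex. Suppose two adjacent edges $e$ and $f$ cross. Follow them from their common vertex, and consider the lens that ends at their last crossing. The edge $f$ moves across this lens when we form $D_e$, so the lens is empty.

Now take an empty lens, between any two edges, that is minimal under inclusion. Every arc of a third edge inside it runs from one of its sides to the other, since any other arc would cut off a smaller empty lens. Exchange the two sides of the lens, and pull the edges apart where they now touch. This reduces the total number of crossings. It increases the number of crossings of no pair of edges, and it does not change $n_D$. This contradicts the choice of $D$. \qed

\begin{remark}\label{rem:plane}
The same idea shows, without the Hanani-Tutte theorem, that a graph with a drawing on the sphere that has no independent crossings is planar. The lack of such a proof was noted in~\cite{FPS}.

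Let $e=bc$ be an edge with a crossing. Choose coordinates in which $b=0$, $c=\infty$, and $e$ is the positive real axis. For small $\delta$, the wedge $|\arg z|\le\delta$ contains no other vertex, and meets no edge independent of $e$. On each edge adjacent to $e$, choose the continuous argument that lies in $(0,2\pi)$ at its endpoint other than $b$ and $c$. Apply to all these arguments one increasing homeomorphism $\mathbb{R}\to(0,2\pi)$ that is the identity on $[\delta,2\pi-\delta]$. Points that move end up in the wedge, and two redrawn edges can meet only if they met before. So no new crossings arise, and $e$ becomes free of crossings. Repeating this gives an embedding.
\end{remark}

\section{Applications and Open Questions}

\subsection*{Removing Independently Even Crossings}

On every surface, the edges that cross all other edges evenly can be cleared of crossings by redrawing the graph~\cite{PSS09b}. In the plane it is enough that they cross all independent edges evenly~\cite{PSS10}. Section~\ref{sec:one} shows that this fails on the torus, even if all but two edges have that property. Combining Theorem~\ref{thm:one} with $\cro_\Sigma(G)\le2\ocr_\Sigma(G)^2$ shows that adjacent pairs alone are responsible.

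\begin{corollary}
On every orientable surface $\Sigma$ of positive genus, $\ocr_\Sigma$ is unbounded on the graphs with $\iocr_\Sigma(G)\le1$.
\end{corollary}

Our construction needs orientability, since two crosscaps remove the two crossings of the graph $H$ in Section~\ref{sec:one}.

\begin{question}
Is $\cro_\Sigma$ bounded by a function of $\iocr_\Sigma$ if $\Sigma$ is the projective plane or the Klein bottle?
\end{question}

By Theorem~\ref{thm:minus}, such a function grows at least quadratically.

\subsection*{The Plane}

\begin{question}
Is $\cro^-(G)=\cro(G)$ for every graph $G$ in the plane?
\end{question}

The redrawing in Remark~\ref{rem:plane} can be applied to any drawing on the sphere, and it satisfies~\eqref{eq:both}. What is missing is Lemma~\ref{lem:avg}. If $f$ spirals across $e$, then $f^e$ can follow the same piece of $e$ several times.

\subsection*{Adjacent Crossings Only}

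Theorem~\ref{thm:minus} shows that the implication from $\cro^-_\Sigma(G)\le k$ to $\cro_\Sigma(G)\le k$ fails for $k=6$. The conjecture of~\cite{FPS} on adjacent crossings is the case $k=0$, and by Theorem~\ref{thm:bip} a counterexample must contain an odd cycle.

\begin{question}
What is the smallest $k$ for which this implication fails on some surface? Is $\cro_\Sigma(G)=O(\cro^-_\Sigma(G))$ for simple graphs on a fixed surface?
\end{question}

\begin{thebibliography}{99}

\bibitem{BHKY62} J.~Battle, F.~Harary, Y.~Kodama, and J.~W.~T. Youngs. Additivity of the genus of a graph. \emph{Bull. Amer. Math. Soc.}, 68:565--568, 1962.

\bibitem{C34} Ch.~Chojnacki (H.~Hanani). \"Uber wesentlich unpl\"attbare Kurven im dreidimensionalen Raume. \emph{Fund. Math.}, 23:135--142, 1934.

\bibitem{CKP17} \'E.~Colin de Verdi\`ere, V.~Kalu\v{z}a, P.~Pat\'ak, Z.~Pat\'akov\'a, and M.~Tancer. A direct proof of the strong Hanani-Tutte theorem on the projective plane. \emph{J. Graph Algorithms Appl.}, 21(5):939--981, 2017.

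\bibitem{EF65} J.~Edmonds and D.~R. Fulkerson. Transversals and matroid partition. \emph{J. Res. Nat. Bur. Standards Sect. B}, 69B:147--153, 1965.

\bibitem{FK19} R.~Fulek and J.~Kyn\v{c}l. Counterexample to an extension of the Hanani-Tutte theorem on the surface of genus 4. \emph{Combinatorica}, 39(6):1267--1279, 2019.

\bibitem{FPS} R.~Fulek, M.~J. Pelsmajer, and M.~Schaefer. Strong Hanani-Tutte for the torus. arXiv:2009.01683. Extended abstract in SoCG 2021.

\bibitem{FPSS12} R.~Fulek, M.~J. Pelsmajer, M.~Schaefer, and D.~\v{S}tefankovi\v{c}. Adjacent crossings do matter. \emph{J. Graph Algorithms Appl.}, 16(3):759--782, 2012.

\bibitem{KM19} M.~Kriesell and S.~Mohr. Kempe chains and rooted minors. arXiv:1911.09998, 2019.

\bibitem{KPR15} A.~K\"undgen, M.~J. Pelsmajer, and R.~Ramamurthi. Finding minors in graphs with a given path structure. \emph{J. Graph Theory}, 79(1):30--47, 2015.

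\bibitem{MT01} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{PT00b} J.~Pach and G.~T\'oth. Thirteen problems on crossing numbers. \emph{Geombinatorics}, 9:194--207, 2000.

\bibitem{PT00a} J.~Pach and G.~T\'oth. Which crossing number is it anyway? \emph{J. Combin. Theory Ser. B}, 80(2):225--246, 2000.

\bibitem{PSS09} M.~J. Pelsmajer, M.~Schaefer, and D.~Stasi. Strong Hanani-Tutte on the projective plane. \emph{SIAM J. Discrete Math.}, 23(3):1317--1323, 2009.

\bibitem{PSS08} M.~J. Pelsmajer, M.~Schaefer, and D.~\v{S}tefankovi\v{c}. Odd crossing number and crossing number are not the same. \emph{Discrete Comput. Geom.}, 39:442--454, 2008.

\bibitem{PSS09b} M.~J. Pelsmajer, M.~Schaefer, and D.~\v{S}tefankovi\v{c}. Removing even crossings on surfaces. \emph{European J. Combin.}, 30(7):1704--1717, 2009.

\bibitem{PSS10} M.~J. Pelsmajer, M.~Schaefer, and D.~\v{S}tefankovi\v{c}. Removing independently even crossings. \emph{SIAM J. Discrete Math.}, 24(2):379--393, 2010.

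\bibitem{S13} M.~Schaefer. The graph crossing number and its variants: a survey. \emph{Electron. J. Combin.}, Dynamic Survey DS21.

\bibitem{SS26} M.~Schaefer and D.~\v{S}tefankovi\v{c}. Crossing numbers of complete graphs: the independent odd crossing number. arXiv:2611.21516, 2026.

\bibitem{T70} W.~T. Tutte. Toward a theory of crossing numbers. \emph{J. Combinatorial Theory}, 8:45--53, 1970.

\end{thebibliography}

\end{document}
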